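# The sharp FDR of the Benjamini–Hochberg procedure under nondegenerate Gaussian dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the Benjamini–Hochberg (BH) procedure at level $q$ for Gaussian statistics, and put $L=\log(1/q)$. The best known dimension-free bound on its false discovery rate (FDR) under general correlations has order $qL$. Lei conjectured that the worst case is asymptotic to $q\sqrt{L/\pi}$ for one-sided tests and to half of that for two-sided tests. We prove this, with both constants, over all correlation matrices whose smallest eigenvalue is bounded below. The lower bound may tend to zero almost as fast as $1/L$. For a fixed lower bound we also determine the effect of correlation decay. Decay of order $1/\log k$ in the index distance $k$ gives FDR $O(q)$, while every slower envelope allows the full inflation.

## 1. Results

Let $T\sim N_m(\mu,\Sigma)$, where $\Sigma$ is a correlation matrix, and write $Q=1-\Phi$. Let $b$ be the number of tails.

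- For $b=1$ we test $\mu_i\le0$ with $P_i=Q(T_i)$.
- For $b=2$ we test $\mu_i=0$ with $P_i=2Q(|T_i|)$.

BH [2] rejects the hypotheses with the $R$ smallest $p$-values, where $R=\max\{r:P_{(r)}\le qr/m\}$ and $\max\emptyset=0$. If $V$ of these are true nulls, then $\mathrm{FDR}=\mathbb E[V/(R\vee1)]$. Let $\mathcal H_0$ be the set of true nulls and $\pi_0=|\mathcal H_0|/m$. Let $\lambda_0$ be the largest eigenvalue of the null block of $\Sigma$ (zero if there are no nulls).

### Previous results

Benjamini and Yekutieli [3] proved $\mathrm{FDR}\le\pi_0q\sum_{k\le m}1/k$ under any dependence. The following bounds are free of $m$.

- **Shang and Guo [8]** assume $|\Sigma_{ij}|\le C\log^{-1-\epsilon}(|i-j|+e)$. They prove $\mathrm{FDR}=O(qL^{\max\{1,k^*/2\}})$, where $k^*\ge1/\epsilon$ is an integer, even if $b=2$.
- **Wei [10]** proves $\mathrm{FDR}=O(qL)$ for every $\Sigma$, using a Gaussian maximal inequality and Su's linking theorem [9]. This bound allows arbitrary non-null $p$-values. In that generality the order $qL$ is attained even with independent nulls.
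- **Lei [7]** constructs Gaussian models with $\mathrm{FDR}\ge(1-o(1))\frac qb\sqrt{L/\pi}$ and proves a matching upper bound for one-factor models. Conjecture 1 of [7] states that this is the worst case over all $m,\mu,\Sigma$.
- **Wei [10]** proves the conjectured upper bound for models with $o(\sqrt L/\log L)$ common factors and independent residuals.

Dobriban [5] showed that the FDR can exceed $q$ for two-sided Gaussian tests.

### New results

**Theorem 1.** There are absolute constants $C,q_0>0$ with the following property. Let $q\le q_0$ and $(\log L)^4/L\le\kappa<1$. For $b\in\{1,2\}$, every $m$, every $\mu$ and every correlation matrix $\Sigma\succeq\kappa I$,

$$\mathrm{FDR}\le\frac{\pi_0q}{b}\sqrt{\frac L\pi}+\frac{Cq(\log L)^2}{\sqrt\kappa},\tag{1}$$

$$\mathrm{FDR}\le\frac{Cq}{\sqrt\kappa}\left(1+\sqrt{\frac{\lambda_0\log m}{m}}\right).\tag{2}$$

Bound (1) needs no decay, sign condition or limit on the number of factors.

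For a nonincreasing $\omega:\{1,2,\dots\}\to[0,1]$, let $W_{\kappa,\omega}(q)$ be the supremum of the FDR over all $m$, all $\mu$, and all $\Sigma\succeq\kappa I$ with $|\Sigma_{ij}|\le\omega(|i-j|)$ for $i\ne j$.

**Theorem 2.** Fix $\kappa\in(0,1)$.

1. If $\sup_k\omega(k)\log k<\infty$, then $q\le W_{\kappa,\omega}(q)\le C_{\kappa,\omega}\,q$ for all $q\in(0,1)$.
2. If $\sup_k\omega(k)\log k=\infty$, then $W_{\kappa,\omega}(q)\sim\frac qb\sqrt{L/\pi}$ as $q\to0$. This also holds for $\kappa=\kappa(q)<1$ with $\kappa L/(\log L)^4\to\infty$.

Part 2 with $\omega\equiv1$ is Lei's conjecture for matrices that are not nearly singular. Part 1 removes every logarithm from the Shang–Guo bound and includes their excluded endpoint $\epsilon=0$. Part 2 shows that this endpoint is the exact boundary. The eigenvalue condition holds for stationary sequences with spectral density bounded below. Examples are AR(1), moving averages without unit roots, and fractional Gaussian noise with Hurst index above $1/2$.

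**Scope.** The eigenvalue condition is an assumption that [8] and the general bound of [10] do not make. We do not settle Lei's conjecture for nearly singular matrices. For an arbitrary $\Sigma$, Theorem 1 does apply to $\sqrt{1-\kappa}\,T+\sqrt\kappa\,\xi$, where $\xi$ is independent standard normal noise. Our constants are not intended for numerical use.

**Method.** We first prove the sharp bound for any random threshold whose superlevel sets are convex (Section 3). We then show that the BH threshold is very close to such a threshold (Sections 4–6). The main difficulty is to show that the mean exceedance curve rarely touches the BH boundary without crossing it.

## 2. Notation and tools

Write $\gamma$ for the standard Gaussian measure and $\gamma_\theta=N(\theta,I)$. The hazard $h=\phi/Q$ satisfies $0<h'<1$, and $x<h(x)<x+1/x$ for $x>0$. For $x,s\ge0$ we have $Q(x+s)\le e^{-xs-s^2/2}Q(x)$.

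Besides Chernoff's bounds, Dudley's entropy bound and Gaussian concentration, we use three classical results.

- **Anderson [1].** If $K$ is symmetric and convex, then $\gamma(K+xv)$ is nonincreasing in $x\ge0$.
- **Ehrhard [6].** For a nondegenerate Gaussian measure $\nu$, convex sets $K,K'$ of positive measure and $s\in(0,1)$,
$$\Phi^{-1}\nu(sK+(1-s)K')\ge s\,\Phi^{-1}\nu(K)+(1-s)\,\Phi^{-1}\nu(K').$$
- **Carbery–Wright [4].** A nonzero polynomial $P$ of degree at most two in a standard Gaussian vector satisfies $\mathbb P(|P|\le a)\le C(a/\|P\|_2)^{1/2}$, in every dimension.

Sections 2–6 assume the hypotheses of Theorem 1. There $C$ and $c$ denote positive absolute constants.

Put $\eta=\sqrt\kappa$ and $\rho=\sqrt{1-\kappa}$. Since $\Sigma-\kappa I$ is a Gram matrix, we may write
$$T_i=\mu_i+\langle v_i,G\rangle+\eta\xi_i,\qquad |v_i|=\rho,$$
where $G$ and $\xi$ are independent standard Gaussian vectors. Put $n=bm$. If $b=2$, extend the list by $(\mu_{m+i},v_{m+i})=(-\mu_i,-v_i)$. Let $\mathcal V_i=\{v_i\}$ if $b=1$, and $\mathcal V_i=\{v_i,-v_i\}$ if $b=2$.

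The BH boundary is $\ell(z)=nQ(z)/q$. Define $u\le\zeta$ by $\ell(u)=m$ and $\ell(\zeta)=1$. By taking $q_0$ small we make $u$ as large as needed. Then
$$\sqrt{2L}-1\le u\le\sqrt{2L},\qquad \zeta-u\le\sqrt{2\log m},\qquad \eta z\ge(\log z)^2\quad(z\ge u).$$
In particular $1/\eta\le u$.

For $|v|=\rho$ and $t=\langle v,g\rangle$, define
$$E_v(x,g)=e^{xt-\rho^2x^2/2},\qquad D_v(x,g)=\frac{\phi((x-t)/\eta)}{\eta\,\phi(x)}=\frac{E_v(x,g)}{\eta}\,e^{-(t-\rho^2x)^2/(2\eta^2)}.\tag{3}$$
These are the densities, relative to $\gamma$, of $N(xv,I)$ and $N(xv,I-vv^\top)$. The latter is the law of $G$ given $X=x$, where $X=\langle v,G\rangle+\eta\xi_1$ is standard normal. Put $\bar D_i=b^{-1}\sum_{v\in\mathcal V_i}D_v$. We often omit the argument $g$.

## 3. Thresholds with convex superlevel sets

**Proposition 3.** Let $\sigma(g)\in[u,\zeta]$ be a function for which every set $K_z=\{\sigma\ge z\}$ is closed and convex. There is a set $\Omega$ with $\gamma(\Omega^c)\le3q$ such that the numbers
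$$U_i=\mathbb E\big[\bar D_i(\sigma(G),G);\ \sigma(G)\ge u+\tfrac12,\ G\in\Omega\big]$$
satisfy
$$U_i\le\frac1b\sqrt{\frac L\pi}+\frac{C\sqrt{\log L}}\eta,\qquad \frac1m\sum_{i\in\mathcal H_0}U_i\le C+\frac1\eta\sqrt{\frac{2\lambda_0\log m}m}.$$

Let $J(s)=\phi(\Phi^{-1}(s\wedge\frac12))$. This function is concave and nondecreasing, and $J(s)\asymp s\sqrt{\log(e/s)}$ on $(0,1]$. Comparison with a half-space gives $|\int_Bg\,d\gamma|\le J(\gamma(B))$ for every Borel set $B$. Hence
$$w(K)=\frac1{J(\gamma(K))}\int_Kg\,d\gamma(g)$$
has norm at most one. Put $\chi(r)=r/\sqrt{1-r^2}$.

**Lemma 4.** Let $K$ be closed and convex with $\gamma(K)\ge2q$. For $x\ge u+\frac12$,
$$\frac d{dx}\int_K\bar D_i(x)\,d\gamma\le\frac{\phi(0)}b\,\chi\big(|\langle v_i,w(K)\rangle|\big)+3u^3\frac{\phi(x)}{\phi(u)}.$$

*Proof.* We may assume $\gamma(K)<1$. Fix $v\in\mathcal V_i$ and let $p(y)=\int_KD_v(y)\,d\gamma$. The function $f=\Phi^{-1}\circ p$ is smooth, and it is concave by Ehrhard's inequality. Thus $p'(x)$ and $-p'(-x)$ cannot both be positive. Since $D_{-v}(x)=D_v(-x)$, at most one member of $\mathcal V_i$ contributes a positive derivative. It therefore suffices to bound $p'(x)$ when $\beta=f'(x)>0$.

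Let $\tilde f$ equal $f$ on $(-\infty,x]$ and continue linearly with slope $\beta$. Then $\tilde f\ge f$. Define
$$a=\Phi^{-1}\big(\mathbb E\Phi(\tilde f(X))\big),\qquad f_0(y)=\beta y+a\sqrt{1+\beta^2},\qquad r=\frac\beta{\sqrt{1+\beta^2}}.$$
Then $\Phi(a)\ge\gamma(K)$, $\mathbb E\Phi(f_0(X))=\Phi(a)$ and $\mathbb E[X\Phi(f_0(X))]=r\phi(a)$.

The difference $\tilde f-f_0$ is nondecreasing and is constant on $[x,\infty)$. It has a zero $y_0$, because $\Phi(\tilde f(X))$ and $\Phi(f_0(X))$ have equal means. It follows that $f(x)\ge f_0(x)$ and that $(X-y_0)\{\Phi(\tilde f(X))-\Phi(f_0(X))\}\ge0$. Taking expectations gives
$$r\phi(a)\le\mathbb E[X\Phi(\tilde f(X))]\le\mathbb E[Xp(X)]+\phi(x).$$
Now $\mathbb E[Xp(X)]=\int_K\langle v,g\rangle\,d\gamma$ and $J(\gamma(K))\ge\phi(u)$. With $r_0=|\langle v,w(K)\rangle|$ and $e_0=\phi(x)/\phi(u)$, we obtain
$$r\phi(a)\le J(\gamma(K))\,(r_0+e_0).$$

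If $a<0$, then $\phi(a)\ge J(\gamma(K))$. So $r\le r_0+e_0$, and $p'(x)\le\phi(0)\beta=\phi(0)\chi(r)$.

If $a\ge0$, then $f(x)\ge a+\beta$. So
$$p'(x)\le\beta e^{-\beta^2/2}\phi(a)\le r\phi(a)\le\phi(0)(r_0+e_0).$$

Since $r_0\le\rho$ and $e_0\le e^{-u/2}$, we have $1-(r_0+e_0)^2\ge\eta^2/2$. In both cases $p'(x)\le\phi(0)\chi(r_0+e_0)$, and $\chi'\le3u^3$ on $[0,r_0+e_0]$. ∎

*Proof of Proposition 3.* Let $z^*$ be the largest $z\le\zeta$ with $\gamma(K_z)\ge2q$. It exists by left continuity, and $\gamma(\sigma>z^*)\le2q$. Put $\mathcal W=\{w(K_z):u\le z\le z^*\}$.

*The set $\mathcal W$ is small.* Suppose $K'\subset K$ and $\gamma(K)=(1+s)\gamma(K')$ with $s\le1$. The properties of $J$ give
$$|w(K)-w(K')|\le\frac{J(s\gamma(K'))}{J(\gamma(K'))}+s\le C\sqrt s.$$
The sets $K_z$ with $z\le z^*$ are nested and have measures in $[2q,1]$. So for each $\delta\le1$, the set $\mathcal W$ is covered by $CL/\delta^2$ balls of radius $\delta$. Dudley's bound gives $\mathbb E\sup_{w\in\mathcal W}|\langle G,w\rangle|\le C\sqrt{\log L}$. By Gaussian concentration, the closed convex set
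$$\mathcal E=\Big\{g:\sup_{w\in\mathcal W}|\langle g,w\rangle|\le a_0\Big\},\qquad a_0=\sqrt{2L}+C\sqrt{\log L},$$
has measure at least $1-q$. Take $\Omega=\mathcal E\cap\{\sigma\le z^*\}$.

*Summation by parts.* Let $D$ be any average of the functions $D_v$, and let $B$ be $\mathcal E$ or the whole space. Take a partition $x_0<\dots<x_N\le z^*$, and let $\hat\sigma$ be $\sigma\wedge x_N$ rounded down to the partition. Then
$$\mathbb E[D(\hat\sigma);\,\sigma\ge x_0,\,G\in B]=\int_{K_{x_0}\cap B}D(x_0)\,d\gamma+\sum_{l=1}^N\int_{K_{x_l}\cap B}\{D(x_l)-D(x_{l-1})\}\,d\gamma.$$
Let the mesh tend to zero. Fatou's lemma gives, for $u\le s\le s'\le z^*$,
$$\mathbb E[D(\sigma);\,s\le\sigma\le s',\,G\in B]\le1+\int_s^{s'}\sup_{z\le z^*}\Big(\frac d{dx}\int_{K_z\cap B}D(x)\,d\gamma\Big)_+dx.\tag{4}$$
The last term in Lemma 4 has integral at most $C$ over $[u+\frac12,\infty)$.

*The averaged bound.* For $|w|\le1$ we have $\sum_{i\in\mathcal H_0}\langle v_i,w\rangle^2\le\lambda_0$. Also $\chi(r)\le r/\eta$ for $r\le\rho$. Hence
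$$\frac1m\sum_{i\in\mathcal H_0}\chi(|\langle v_i,w\rangle|)\le\frac1\eta\sqrt{\frac{\lambda_0}m}.$$
Apply (4) to the average of the $\bar D_i$ over $\mathcal H_0$, with $B$ the whole space. Lemma 4 and $\zeta-u\le\sqrt{2\log m}$ give the second claim.

*The individual bound.* Put
$$r_i=\sup_{w\in\mathcal W}|\langle v_i,w\rangle|\le\rho,\qquad a_1=a_0+\sqrt{2\log L},\qquad S_i=a_1/r_i.$$
If $r_i=0$, then (4) gives $U_i\le C$. Otherwise, by (4) and Lemma 4, the part of $U_i$ with $\sigma\le S_i$ is at most $C+b^{-1}\phi(0)\chi(r_i)(S_i-u)$. Moreover,
$$\chi(r_i)(S_i-u)=\frac{a_1-r_iu}{\sqrt{1-r_i^2}}\le u+\frac{a_1-u}\eta\le\sqrt{2L}+\frac{C\sqrt{\log L}}\eta.$$
Since $\phi(0)\sqrt{2L}=\sqrt{L/\pi}$, it remains to bound the part with $\sigma\ge S_i$ by a constant.

Fix $z\le z^*$, $v\in\mathcal V_i$ and $x\ge S_i$. Let $p(y)=\int_{K_z\cap\mathcal E}D_v(y)\,d\gamma$. The definition of $\mathcal E$ gives $p(x)\le Q(r_ix-a_0)$. By Ehrhard's inequality, $p$ is log-concave.

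Suppose $\beta=(\log p)'(x)>0$. Since $x-\sqrt{2L}\ge1/r_i$, we have $p(y)\le e^{-\beta/r_i}$ for $y\le\sqrt{2L}$. Therefore
$$q\le\gamma(K_z\cap\mathcal E)=\mathbb Ep(X)\le q/2+e^{-\beta/r_i},$$
and so $\beta\le2Lr_i$. In all cases $p'(x)\le2Lr_iQ(r_ix-a_0)$. The integral of this bound over $x\ge S_i$ is at most $2$. Apply (4) with $B=\mathcal E$. ∎

## 4. A convex substitute for the BH threshold

Write $t_j=\langle v_j,g\rangle$ and $y_j=(z-\mu_j-t_j)/\eta$. For $z>0$ let $N(z)=\#\{i:P_i\le bQ(z)\}$. Given $G=g$, this count is a sum of independent indicators with mean $\ell(z)A(z,g)$, where
$$A(z,g)=\frac1{\ell(z)}\sum_{j=1}^nQ(y_j).$$
The logarithm of each $Q(y_j)/Q(z)$ has second derivative in $z$ at least $-\eta^{-2}$. Sums of log-convex functions are log-convex, so
$$z\mapsto\log A(z,g)+z^2/(2\eta^2)\quad\text{is convex.}\tag{5}$$

Call $j$ an *outlier* at $(z,g)$ if $|t_j|>4z$.

**Lemma 5.** There is a set $\mathcal G$ with $\gamma(\mathcal G^c)\le Cq/\eta$ such that, for all $g\in\mathcal G$ and $z\ge u$,
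$$\sum_{j\text{ outlier}}(1+|t_j|)^3\le e^{-z^2}\ell(z),\tag{6}$$
$$\sum_j(5/z-\mu_j)_+\,Q(y_j)\le\ell(z)/z.\tag{7}$$

*Proof.* We use the stopping argument of Wei [10], with different convex functions. Let
$$M(x,g)=\frac1m\sum_{i=1}^m\cosh(xt_i)\,e^{-\rho^2x^2/2},\qquad x\ge0.$$
For a symmetric convex $K$, the integral $\int_KM(x)\,d\gamma=m^{-1}\sum_i\gamma(K+xv_i)$ is nonincreasing in $x$, by Anderson's inequality.

On a finite grid $0=x_0<x_1<\cdots$, stop $M$ when it first exceeds $a$. The set on which it has not stopped by $x_{l-1}$ is symmetric and convex. So each stopped increment has nonpositive mean, and the stopped value has mean at most one. Refining and extending the grid gives $\gamma(\sup_xM>a)\le1/a$.

Take $\mathcal G=\{\sup_xM\le e^{-8}\eta/q\}$. On this set $\#\{j:|t_j|\ge x\}\le(n/q)e^{-x^2/2}$ for all $x\ge0$. Integrating this tail bound gives (6).

By (3), $\sum_jD_{v_j}(x)\le2e^{-8}n/q$ on $\mathcal G$. Integrating against $\phi$ gives $\sum_jQ((x-t_j)/\eta)\le2e^{-8}\ell(x)$. Since $Q$ decreases, the left side of (7) is at most
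$$\int_{z-5/z}^\infty\sum_jQ\Big(\frac{x-t_j}\eta\Big)dx\le2e^{-8}\,\frac{\ell(z-5/z)}{z-5/z}\le\frac{\ell(z)}z.\qquad∎$$

Define the decreasing functions
$$\Delta(z)=\frac{(\log z)^{3/2}}z,\qquad \varepsilon(z)=\exp\{-\tfrac14(\log z)^{3/2}\}\qquad(z\ge u).$$
Then $\Delta(z)\le\eta$ and $\ell(z+\Delta(z))\le\varepsilon(z)^4\ell(z)$.

Call a quantity *negligible* if it is $O(z^{-a})$ for every fixed $a$, with a constant depending only on $a$. We use the same word with an integer $k$ in place of $z$. Every quantity $z^C\varepsilon(z)^c$ is negligible.

Let $\tilde Q(y)=Q(y)$ for $y\ge0$ and $\tilde Q(y)=\frac12-\phi(0)y$ for $y<0$. This function is convex and dominates $Q$. Put
$$\tilde A(z,g)=\frac1{\ell(z)}\Big(\sum_{j:\mu_j\le6z}\tilde Q(y_j)+\#\{j:\mu_j>6z\}\Big).$$
Then $\tilde A\ge A$, and $\tilde A$ is convex in $g$. Hence
$$\sigma(g)=\zeta\wedge\inf\{z\ge u:\tilde A(z,g)>1+3\varepsilon(z)\}\tag{8}$$
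satisfies the hypothesis of Proposition 3.

**Lemma 6.** If $g\in\mathcal G$, $z\ge u$ and $A(z+\Delta(z),g)\le2$, then
$$\#\{j:y_j\le1\}\le C\varepsilon(z)^4\ell(z),\qquad \tilde A(z,g)\le A(z,g)+\varepsilon(z).$$

*Proof.* Each $j$ with $y_j\le1$ contributes at least $Q(2)$ to the mean count at $z+\Delta(z)$. That mean count is at most $2\varepsilon(z)^4\ell(z)$. This proves the first claim.

A non-outlier contributes differently to $\ell\tilde A$ and $\ell A$ only if $y_j<0$, and the difference is then at most $Cz^2$. An outlier contributes at most $(1+|t_j|)^3$. By (6), $\tilde A-A\le Cz^2\varepsilon(z)^4+e^{-z^2}\le\varepsilon(z)$. ∎

## 5. Near-tangencies are rare

In this section $k\ge u$ is an integer, $\varepsilon=\varepsilon(k)$, $\delta=\varepsilon^{1/4}$ and $|\theta|\le2k$. All estimates are uniform in $\theta$ and in the model. We first treat one fixed threshold.

**Lemma 7.** For $z\in[k,k+1]$, the set
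$$B_z=\{g\in\mathcal G:\ A(z,g)\ge1-2\delta,\ \ A(\cdot,g)\le1+\delta\text{ on }[z,z+\Delta(z)]\}$$
has negligible $\gamma_\theta$-measure.

*Proof.* Write $\ell=\ell(z)$ and $\Delta=\Delta(z)$. Gradients are taken in $g$, and $A'$ is the derivative in $z$. Let $\psi(y)=\int_y^\infty Q=\phi(y)-yQ(y)$ and $F(g)=\eta\ell^{-1}\sum_j\psi(y_j)$. Then
$$\nabla F=\frac1\ell\sum_jQ(y_j)v_j,\qquad\nabla^2F=\frac1{\eta\ell}\sum_j\phi(y_j)v_jv_j^\top,\qquad\nabla^2A=\frac1{\eta^2\ell}\sum_jy_j\phi(y_j)v_jv_j^\top.$$
Lemma 6 applies throughout $B_z$.

*Step 1: a positive drift.* We claim that
$$\mathcal LF:=\operatorname{tr}\nabla^2F-\langle g,\nabla F\rangle\ge1/z\quad\text{on }B_z.\tag{9}$$
Substitute $t_j=z-\mu_j-\eta y_j$ and use $\sum_j\phi(y_j)/\eta=\ell\{h(z)A-A'\}$. This gives
$$\mathcal LF=(h(z)-z)A-A'+\frac1\ell\sum_j\{\mu_jQ(y_j)-\eta\psi(y_j)\}.$$
The first term is nonnegative. Applying (5) between $z$ and $z+\sqrt\delta$ gives $A'\le Cz^2\sqrt\delta$, a negligible bound.

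The $j$th summand equals $(z-t_j)Q(y_j)-\eta\phi(y_j)$, which is at least $-1-|t_j|$. By (6) and Lemma 6, the indices with $y_j\le1$ therefore lower $\mathcal LF$ by a negligible amount at most.

For the other indices, (7) and Lemma 6 give
$$\frac1\ell\sum_{y_j>1}\mu_jQ(y_j)\ge\frac5z(1-2\delta-C\varepsilon^4)-\frac1z.$$
Since $\psi\le Q$ on $[1,\infty)$, we also have
$$\frac1\ell\sum_{y_j>1}\eta\psi(y_j)\le\frac1\ell\int_z^{z+\Delta}A(x)\ell(x)\,dx+\frac{A(z+\Delta)\ell(z+\Delta)}\ell\le\frac{1+\delta}z+2\varepsilon^4.$$
Thus $\mathcal LF$ is at least $3/z$ minus a negligible quantity. This proves (9).

*Step 2: a small perturbation.* Let $g\sim\gamma_\theta$ and let $Y$ be an independent standard Gaussian vector. For $0<s\le z^{-10}$ put
$$g'=\theta+(1-s)(g-\theta)+\sqrt{2s-s^2}\,Y.$$
The vectors $g$ and $g'$ can be realized as conditionally i.i.d. given a common Gaussian component. So they are exchangeable, and for every Borel set $B$,
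$$\mathbb P(g\in B,\ g'\in B)\ge\gamma_\theta(B)^2.\tag{10}$$

For $\Theta\in\{A(z,\cdot),F\}$ and $g\in B_z$, we claim that
$$\Theta(g')-\Theta(g)=-s\langle\nabla\Theta,g-\theta\rangle+\sqrt{2s}\,\langle\nabla\Theta,Y\rangle+s\langle Y,\nabla^2\Theta\,Y\rangle+\mathrm{Rem},\tag{11}$$
where the derivatives are evaluated at $g$ and $\mathbb E[|\mathrm{Rem}|\mid g]\le z^Cs^{3/2}$.

To see this, expand each summand to second order in the increment of $y_j$, which is
$$d_j=\eta^{-1}\big\{s(t_j-\langle v_j,\theta\rangle)-\sqrt{2s-s^2}\,\langle v_j,Y\rangle\big\}.$$
The first three derivatives of $Q$ and of $\eta\psi$ are bounded. Within distance $1/z$ of $y_j$ they are at most $z^Ca_j$ in absolute value, where $a_j=Q(y_j)+e^{-z^2}$. This follows from the hazard bounds if $y_j\le2z$, and from Gaussian decay otherwise.

For a non-outlier, $d_j$ is conditionally Gaussian with mean $O(z^2s)$ and variance at most $2z^2s$. Hence $\mathbb P(|d_j|>1/z\mid g)\le e^{-2z^2}$. Using Cauchy–Schwarz on that event, the Taylor remainder has conditional $L^1$ norm at most $z^Cs^{3/2}a_j$. The same bound covers replacing $\sqrt{2s-s^2}$ by $\sqrt{2s}$ in the linear term, and $d_j^2$ by $2s\langle v_j,Y\rangle^2/\eta^2$ in the quadratic term.

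For an outlier these errors are at most $z^Cs^{3/2}(1+|t_j|)^3$. Summing, with $\sum_ja_j\le3\ell$ and (6), proves (11).

Put $\alpha=\delta^{1/16}$. Split $B_z$ into $B^+$, where the Hilbert–Schmidt norm satisfies $\|\nabla^2A\|_{\rm HS}\ge\alpha$, and the remainder $B^-$.

*Step 3: large Hessian.* Take $s=\delta^{1/2}$ and $\Theta=A$. For $g\in B^+$, the polynomial in $Y$ in (11) has $L^2$ norm at least $s\alpha=s^{9/8}$. If also $g'\in B^+$, then $|A(g')-A(g)|\le3s^2$. So either $|\mathrm{Rem}|>s^{5/4}$, or the polynomial is at most $4s^{5/4}$ in absolute value. Markov's inequality and Carbery–Wright give
$$\mathbb P(g'\in B^+\mid g)\le z^Cs^{1/4}+Cs^{1/16}\qquad(g\in B^+).$$
By (10), $\gamma_\theta(B^+)$ obeys the same bound, which is negligible.

*Step 4: small Hessian.* Let $g\in B^-$. The Hilbert–Schmidt norm is monotone on positive semidefinite matrices. So Lemma 6 gives
$$\Big\|\frac1\ell\sum_{y_j>1}\phi(y_j)v_jv_j^\top\Big\|_{\rm HS}\le\eta^2\|\nabla^2A\|_{\rm HS}+C\varepsilon^4\le2\alpha.$$
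It follows that $\|\nabla^2F\|_{\rm HS}\le3z\alpha$. Since $Q\le\phi$ on $[1,\infty)$, every unit vector $w$ satisfies
$$\langle\nabla F,w\rangle^2\le\frac A\ell\sum_jQ(y_j)\langle v_j,w\rangle^2\le6\alpha.$$

Now take $s=\alpha^{1/2}$ and $\Theta=F$ in (11). These bounds give
$$\mathbb E\big[\,|F(g')-F(g)-s\mathcal LF(g)|\ \big|\ g\big]\le z^C\big(s\sqrt\alpha+\sqrt{s\alpha}+s\alpha+s^{3/2}\big)\le4z^Cs^{3/2}.$$
By (9) and Markov's inequality, $\mathbb P(F(g')\le F(g)\mid g)\le z^C\sqrt s$ on $B^-$. Exchangeability and (10) yield
$$\gamma_\theta(B^-)^2\le2\,\mathbb P\big(g,g'\in B^-,\ F(g')\le F(g)\big)\le2z^C\sqrt s\;\gamma_\theta(B^-).$$
So $\gamma_\theta(B^-)$ is negligible too. ∎

We now allow the threshold to vary.

**Lemma 8.** Let $\mathcal T_k$ be the set of $g\in\mathcal G$ for which some $z\in[k,k+1]$ satisfies
$$A(z,g)\ge1-\varepsilon,\qquad A(\cdot,g)\le1+3\varepsilon\ \text{ on }[k,z+2\Delta(k)].$$
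Then $\gamma_\theta(\mathcal T_k)$ is negligible.

*Proof.* Take a grid on $[k,k+1]$ that contains both endpoints, has mesh at most $\sqrt\varepsilon$, and has at most $3\varepsilon^{-1/2}$ points. Let $g\in\mathcal T_k$. By (5), one of the two grid points enclosing $z$, say $x$, has $A(x)\ge(1-\varepsilon)e^{-\varepsilon/(8\eta^2)}$. Together with Lemma 6, this gives
$$a_-<\tilde A(x,g)\le a_+,\qquad a_-=1-k^2\varepsilon,\quad a_+=1+4\varepsilon.\tag{12}$$

Call a grid point $x$ *regular* if $\gamma_\theta(\tilde A(x)\le1-\delta)\ge\varepsilon$. This property does not depend on $g$.

For a regular $x$, put $\Psi(a)=\Phi^{-1}\gamma_\theta(\tilde A(x)\le a)$. By Ehrhard's inequality, $\Psi$ is concave on $[1-\delta,\infty)$. Also $\Psi(1-\delta)\ge-k$. If $\Psi(a_-)=\infty$, then (12) has probability zero. Otherwise concavity gives
$$\Psi(a_+)-\Psi(a_-)\le\frac{4k^2\varepsilon}\delta\,\big(\Psi(a_-)_++k\big).$$
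On $[\Psi(a_-),\infty)$ the normal density is at most $\phi(\Psi(a_-)_+)$. Hence (12) has probability at most $Ck^3\varepsilon^{3/4}$. The sum over all regular points is at most $Ck^3\varepsilon^{1/4}$.

It remains to treat those $g$ whose point $x$ is not regular. Let $x_0$ be the smallest non-regular grid point. Since $x_0\le x$, we have $A\le1+3\varepsilon$ on $[x_0,x_0+\Delta(x_0)]$. So either $\tilde A(x_0,g)\le1-\delta$, or $g\in B_{x_0}$ by Lemma 6. The first event has probability less than $\varepsilon$. The second has negligible probability by Lemma 7. ∎

## 6. Proof of Theorem 1

Take $\sigma$ from (8), and take $\Omega$ and $U_i$ from Proposition 3.

*Step 1: leave one out.* Let $R_i\ge1$ be the number of BH rejections after $P_i$ is replaced by zero. Define $\tau_i\in[u,\zeta]$ by $\ell(\tau_i)=R_i$. The definition of BH gives
$$N(z)<\ell(z)\quad(u\le z<\tau_i),\qquad N(\tau_i)\ge\ell(\tau_i)-1.\tag{13}$$
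As is standard, hypothesis $i$ is rejected exactly when $P_i\le qR_i/m$, and in that case $R=R_i$. Given $G$, the variables $P_i$ and $R_i$ are independent.

Put $H_v(z,g)=Q((z-\langle v,g\rangle)/\eta)/Q(z)$. A negative one-sided null mean only lowers the conditional rejection probability. Since $V\le R$, we get
$$\mathrm{FDR}\le\frac{Cq}\eta+\frac q{bm}\sum_{i\in\mathcal H_0}\sum_{v\in\mathcal V_i}\mathbb E[H_v(\tau_i,G);\ G\in\mathcal G\cap\Omega].\tag{14}$$

*Step 2: the two ends of the range.* We have $H_v(z)=\int_0^1D_v(Q^{-1}(sQ(z)))\,ds$. The map $z\mapsto Q^{-1}(sQ(z))$ is 1-Lipschitz because $h$ increases. Moreover
$$\partial_x\log D_v(x)=(t-\rho^2x)/\eta^2,\qquad t=\langle v,g\rangle.$$
Under the density $D_v(x)$, the variable $t$ has law $N(\rho^2x,\rho^2\eta^2)$. So $\mathbb E|\partial_xD_v(x)|\le1/\eta$.

It follows that the supremum of $H_v$ over an interval of length $2$ has mean at most $1+2/\eta$. Thus the events $\tau_i\le\lceil u\rceil+1$ and $\tau_i\ge\zeta-2$ contribute at most $C/\eta$ to each expectation in (14).

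The remaining values of $\tau_i$ lie in blocks $[k,k+1)$ with integers $u+1\le k\le\zeta-2$. Fix such a $k$, and write $\varepsilon=\varepsilon(k)$ and $\Delta=\Delta(k)$. Note that $\ell\ge e^k$ on $[u,k+1]$.

*Step 3: $\tau_i$ is close to $\sigma$.* We claim that the event
$$\mathcal B_{i,k}=\{G\in\mathcal G,\ \tau_i\in[k,k+1),\ |\tau_i-\sigma|>2\Delta\}$$
has negligible probability whenever $G\sim\gamma_\theta$ with $|\theta|\le2k$.

Condition on $G$. We first show that, outside an event of negligible conditional probability, $\tau_i\in[k,k+1)$ implies
$$A\le1+\varepsilon\ \text{ on }[u,\tau_i],\qquad A(\tau_i)\ge1-\varepsilon.\tag{15}$$

Suppose the first inequality fails. By (13), $N(z)<\ell(z)$ at the first $z\ge u$ with $A(z)\ge1+\varepsilon$. That point is determined by $G$ and lies below $k+1$. Chernoff's bound gives probability at most $\exp(-c\varepsilon^2e^k)$.

Suppose the second inequality fails. Then, for some integer $r\ge e^k$, the count $N(\ell^{-1}(r))$ is at least $r-1$ although its mean is below $(1-\varepsilon)r$. This has probability at most $\sum_{r\ge e^k}\exp(-c\varepsilon^2r)$. Both bounds are negligible.

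Now assume $\tau_i\in[k,k+1)$, (15) and $G\in\mathcal G$. If $u\le z<\tau_i-2\Delta$, then $z+\Delta(z)\le\tau_i$, because $z+\Delta(z)$ increases and $\Delta(k-1)\le2\Delta$. Lemma 6 then gives
$$\tilde A(z)\le1+\varepsilon+\varepsilon(z)\le1+3\varepsilon(z).$$
Hence $\sigma\ge\tau_i-2\Delta$. If $\sigma>\tau_i+2\Delta$, then $A\le\tilde A\le1+3\varepsilon$ on $[k,\tau_i+2\Delta]$, so $G\in\mathcal T_k$. Lemma 8 proves the claim.

*Step 4: replacing $H_v(\tau_i)$ by $D_v(\sigma)$.* Put $\vartheta=(\log u)^2/(\eta u)\le1$. For $z\in[k,k+1]$ and $|x-z|\le2\Delta$, we claim that
$$H_v(z)\le CkE_v(z),\qquad H_v(z)\le(1+C\vartheta)D_v(x)+k^{-10}E_v(z).\tag{16}$$
Write $y=(z-t)/\eta$ and $d=\eta z-y=(t-\rho^2z)/\eta$. Direct calculation gives
$$H_v(z)/E_v(z)=\sqrt{2\pi}\,h(z)\,Q(y)\,e^{\eta zy-\eta^2z^2/2}.$$
This is at most $Cke^{-d^2/2}$ if $y\ge0$, and at most $Cke^{-\eta^2z^2/2}$ if $y<0$. That proves the first inequality. It also proves the second when $|d|>5\sqrt{\log k}$.

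If $|d|\le5\sqrt{\log k}$, then
$$\frac{H_v(z)}{D_v(z)}=\frac{\eta h(z)}{h(y)}\le\frac{\eta(z+1/z)}{\eta z-5\sqrt{\log k}}\le1+C\vartheta.$$
Between $z$ and $x$, the derivative of $\log D_v$ is at most $C\sqrt{\log k}/\eta$ in absolute value. So $|\log D_v(z)-\log D_v(x)|\le C\vartheta$, and (16) follows.

*Step 5: summation.* For $z\in[k,k+1]$ we have $E_v(z)\le2\{E_v(k)+E_v(k+1)\}$. Therefore, when $G\in\mathcal G$ and $\tau_i\in[k,k+1)$,
$$H_v(\tau_i)\le(1+C\vartheta)D_v(\sigma)\mathbf 1\{\sigma\ge u+\tfrac12\}+C\big(k^{-10}+k\mathbf 1_{\mathcal B_{i,k}}\big)\{E_v(k)+E_v(k+1)\}.$$
Apply Step 3 with $\theta=kv$ and with $\theta=(k+1)v$. The last term then has expectation $O(k^{-10})$, which is summable in $k$. So (14) becomes
$$\mathrm{FDR}\le\frac{Cq}\eta+(1+C\vartheta)\,\frac qm\sum_{i\in\mathcal H_0}U_i.$$
Finally, $\vartheta\le1$ and $\vartheta\sqrt L\le C(\log L)^2/\eta$. The two bounds of Proposition 3 give (1) and (2). ∎

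## 7. The lower bound and Theorem 2

The following construction adapts Lei's one-factor mechanism [7]. His non-nulls have factor loadings of absolute value one, whereas here all loadings tend to zero.

**Proposition 9.** Fix $q<1/2$ and $\epsilon_0>0$. There is a constant $B$ such that, for every sufficiently large $m$, some Gaussian model satisfies
$$\max_{i\ne j}|\Sigma_{ij}|\le\frac B{\log m},\qquad \Sigma\succeq\Big(1-\frac B{\log m}\Big)I,\qquad \mathrm{FDR}\ge\frac qb\sqrt{\frac{L-\log2}\pi}-\epsilon_0.$$

*Proof.* Put $g_*=\sqrt{2(L-\log2)}$. Fix $\delta\in(0,1)$ and let $s_l=l\delta$ for $1\le l\le\lceil g_*/\delta\rceil$. Put $S=g_*+1$ and $Z=\sqrt{\log m}/S$. For a large parameter $c$, put $\pi_l=e^{-c^2s_l^2/2}$.

Use one scalar standard normal factor $G$, with independent residuals that make every variance one.

- For each $l$, take $\lfloor\pi_lm\rfloor$ non-nulls with mean $(c^2+c)s_l/Z$ and loading $-c/Z$.
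- Let the remaining coordinates be nulls with mean zero and loading $1/Z$.

The two matrix conditions hold with $B=c^2S^2$.

Condition on $G=g$ and let $m\to\infty$. Recall that $h(x)=x+O(1)$ for $x\ge-1$. So a coordinate with mean $a/Z$ and loading $d/Z$ satisfies, uniformly in $s\in[0,S]$,
$$\frac{\mathbb P(\pm T_i\ge sZ\mid G=g)}{Q(sZ)}\longrightarrow\exp\{\pm s(a+dg)-d^2s^2/2\}.$$
For large $m$, the mean tail count of each type exceeds $m^{1/3}$ throughout this range. Apply Chernoff's bound on a geometric grid of mean counts and use monotonicity. This shows that the ratio of each count to its mean tends to one in probability, uniformly in $s$.

Thus $N(sZ)/\ell(sZ)$ has a uniform limit, made of the following parts.

- The nulls contribute at most $qe^{g^2/2}$ and at least $(q/b)(1-\sum_l\pi_l)\,e^{sg-s^2/2}$.
- The upper tail of type $l$ contributes $(q/b)\exp\{-c^2(s-s_l)^2/2+cs(s_l-g)\}$.
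- If $b=2$, the lower tail of type $l$ contributes at most $\pi_l$ once $c$ is large.

Fix $g\in(0,g_*)$ with $s_l-\delta<g<s_l$. The null contribution is below $1/2$. As $c\to\infty$, the total non-null contribution tends to zero uniformly on $[0,s_l-\delta/2]$, and it tends to infinity at $s_l$.

The BH threshold is the first $z\ge u$ with $N(z)\ge\ell(z)$, and $R=\ell(z)$ at that point. So for large $c$, with conditional probability tending to one, the threshold equals $sZ$ for some $s$ with $|s-g|\le\delta$. Therefore
$$\liminf_{c\to\infty}\liminf_{m\to\infty}\mathbb E\Big[\frac V{R\vee1}\,\Big|\,G=g\Big]\ge\frac qb\,e^{g^2/2-\delta^2/2}.$$
Integrate against $\phi(g)$ over $(0,g_*)$. By Fatou's lemma, the corresponding lower limit of the FDR is at least $(q/b)e^{-\delta^2/2}\phi(0)g_*$. Choose $\delta$ small and then $c$ large. ∎

*Proof of Theorem 2.* In part 1, $\omega(k)\le C_\omega/\log(k+e)$. Hence, for $m\ge2$,
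$$\lambda_0\le1+2\sum_{k<m}\omega(k)\le C'_\omega\,\frac m{\log m}.$$
Bound (2) gives $W_{\kappa,\omega}(q)\le C_{\kappa,\omega}q$ for all $q$ below a threshold depending only on $\kappa$. For larger $q$, use $\mathrm{FDR}\le1$ and enlarge the constant. The model $\mu=0$, $\Sigma=I$ has FDR exactly $q$, which gives the lower bound.

In part 2, the upper bound is (1). For the lower bound, fix $q$ and $\epsilon_0$, and take $B$ from Proposition 9. There are arbitrarily large $m$ with $\omega(m)\ge B/\log m$ and $1-B/\log m\ge\kappa$. Since $\omega$ is nonincreasing, the models of Proposition 9 are admissible for these $m$. Letting $\epsilon_0\to0$ gives
$$W_{\kappa,\omega}(q)\ge\frac qb\sqrt{\frac{L-\log2}\pi}.\qquad∎$$
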